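\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\scshape Theorem}
\newtheorem{corollary}[theorem]{\scshape Corollary}
\newtheorem{lemma}[theorem]{\scshape Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{\scshape Definition}
\newtheorem{remark}{\scshape Remark}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\DD{{\mathcal D}}
\def\Gp{\Gamma_{\operatorname{perm}}}
\def\div{\operatorname{div}}
\def\Var{\operatorname{Var}}
\def\one{\mathbf 1}
\def\p{\partial}
\def\eps{\epsilon}

\title{Collision, continuation and decay to equilibrium for the Muskat problem with discontinuous permeability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We settle the two questions left open by Granero-Belinch\'on \& Shkoller for the one-phase Muskat problem with a permeability jump: the free boundary can hit the curve of discontinuity in finite time, and a dry zone can form below that curve. For every non-flat analytic curve and every pair of permeabilities, we construct almost flat analytic data whose solution remains a smooth, Rayleigh-Taylor stable graph until it collides with the curve. We then prove global well-posedness through such collisions, in the class of weak solutions with nonnegative pressure. This holds in every dimension, for data of any size and topology, whenever the permeability has bounded variation in the vertical direction. Finally, for a permeability that is merely measurable and bounded above and below, we prove that the free boundary of every weak solution converges to the flat equilibrium uniformly and exponentially fast. The rate is explicit and depends on the medium only through the lower bound of the permeability.

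\tableofcontents

\section{Introduction}

\subsection{The Muskat problem}
Let $d\ge2$ and $\TT=(\RR/2\pi\mathbb Z)^{d-1}$, with Lebesgue measure normalized to have mass one. The porous medium occupies $\DD=\TT\times(0,\infty)$. Its points are written $x=(x',y)$, and $e$ is the upward unit vector. The permeability is a Borel function with
\begin{equation}\label{ell}
0<\lambda\le\beta(x)\le\Lambda<\infty .
\end{equation}
A fluid fills a region $\Omega(t)\subset\DD$ with free boundary $\Gamma(t)$, and the rest of the medium is dry. With density, viscosity and gravity equal to one, the velocity $u$ and the pressure $p$ solve
\begin{subequations}\label{muskat}
\begin{alignat}{2}
u=-\beta\nabla(p+y),\quad \div u&=0\qquad&&\text{in }\Omega(t),\\
p=0,\quad \mathcal V(\Gamma(t))&=u\cdot n\qquad&&\text{on }\Gamma(t),\\
u\cdot e&=0&&\text{on }\{y=0\},
\end{alignat}
\end{subequations}
where $n$ is the outward normal and $\mathcal V$ the normal velocity. The Rayleigh-Taylor (RT) condition is $\p_np<0$ on $\Gamma(t)$.

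The main example is the \emph{two-layer medium}. Here $f>0$ is a function on $\TT$, $\beta^\pm>0$ are constants, and
\begin{equation}\label{two}
\beta=\beta^+\ \text{ in }\DD^+=\{y>f(x')\},\qquad \beta=\beta^-\ \text{ in }\DD^-=\{0<y<f(x')\}.
\end{equation}
We write $\Gp=\{y=f(x')\}$.

For $d=2$ and $f\in H^{2.5}$, Granero-Belinch\'on \& Shkoller \cite{GBS} proved that \eqref{muskat} is locally well-posed for RT-stable $H^2$ graphs $y=h_0(x')$ lying above $\Gp$. For constant $f$ and small data they proved global existence and exponential decay. They asked whether $\Gamma(t)$ can reach $\Gp$ in finite time, and whether a dry zone can form in $\DD^-$ (Remarks 2 and 3 in the arXiv version).

The second question requires a notion of solution that survives a collision. We use the one developed for the dam problem \cite{Alt,Gil,Car}. Throughout, the initial saturation $\chi_0$ is measurable and satisfies
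\begin{equation}\label{data}
0\le\chi_0\le\one_{\{y<H\}},\qquad \bar h:=\int_\DD\chi_0\,dx>0 .
\end{equation}

\begin{definition}
A \emph{weak solution} on $[0,T)$ is a pair $(\chi,p)$ with $0\le\chi\le1$, $p\in L^2_{\rm loc}([0,T);H^1(\DD))$ and $p(1-\chi)=0$, such that $\chi$ vanishes for large $y$, locally uniformly in $t$, and
\begin{equation}\label{weak}
\int_0^T\!\!\int_\DD\big(\chi\varphi_t-\beta(\nabla p+\chi e)\cdot\nabla\varphi\big)\,dxdt+\int_\DD\chi_0\varphi(\cdot,0)\,dx=0
\end{equation}
for all $\varphi\in C_c^\infty(\overline\DD\times[0,T))$. It is \emph{admissible} if $p\ge0$.
\end{definition}

A classical solution of \eqref{muskat} is a weak solution, with $\chi=\one_{\Omega(t)}$ and $p$ extended by zero. By \eqref{weak}, $\chi$ has a representative that is weakly continuous in $t$ with values in $L^2$. We always use this representative.

\subsection{A brief history of the problem}
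For a homogeneous medium, an $H^2$ local theory is due to Cheng, Granero-Belinch\'on \& Shkoller \cite{CGS}. In infinite depth there is also a large-data theory. Dong, Gancedo \& Nguyen \cite{DGN} proved global well-posedness for Lipschitz graphs, and Schwab, Tu \& Turanova \cite{STT} treated viscosity solutions in all dimensions. Alazard, Meyrignac \& Smets \cite{AMS} found families of Lyapunov functions. Alazard \& Koch \cite{AK} constructed a semi-flow for general fluid domains and proved eventual analyticity. The global results use translation invariance, or the transformation of Baiocchi \cite{Bai} and Torelli \cite{Tor} to an obstacle problem. A curved permeability jump destroys the first, and leaves the second available only locally, away from $\Gp$.

For two fluids and a flat jump, Berselli, C\'ordoba \& Granero-Belinch\'on \cite{BCG} proved local solvability and turning. Patel \& Shankar \cite{PS} and Alonso-Or\'an \& Granero-Belinch\'on \cite{AG} obtained global solutions under size restrictions. C\'ordoba \& Pernas-Casta\~no \cite{CP} studied self-intersections of the free boundary in the one-phase inhomogeneous problem. In these works the interface stays away from $\Gp$.

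For the evolution dam problem, Carrillo \cite{Car} proved uniqueness in homogeneous media by doubling the variables. Lyaghfouri \& Zaouche \cite{LZ} treated rectangular dams whose permeability is Lipschitz and, in the scalar case, nondecreasing in $y$. Igbida \cite{Igb} developed an $L^1$ theory for the Laplacian with a variable drift. These uniqueness results do not cover \eqref{two}.

\subsection{Methodology}
The difficulty in constructing a collision is to exclude an earlier singularity. We do so with a maximum principle that does not involve the distance from $\Gamma(t)$ to $\Gp$. It controls the angle between $\Gamma(t)$ and the coordinate lines of a conformal chart that straightens $\Gp$. The chart is chosen so that the one unbounded term in the evolution of this angle has a favourable sign.

For uniqueness, we read \eqref{weak} as
\[
\p_t\chi-\p_y(\beta\chi)=\div(\beta\nabla p)
\]
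and show that both sides are measures. We apply a chain rule along vertical trajectories on the left and a Kato-type argument on the right, and we prove that the two select the same sign. The permeability is never differentiated horizontally.

For decay, we prove an energy-energy dissipation inequality valid for every configuration of the fluid. It is a large-data counterpart, at the level of the potential energy, of the inequality in \cite{GBS}. To confine the free boundary, we show that the moments of the fluid above a level $k$, and of the dry zone below it, satisfy differential inequalities in the two variables $(k,t)$. These inequalities admit travelling barriers with sharp fronts.

\subsection{The main results}

\begin{theorem}[Collision in finite time]\label{collision}
Let $d=2$, and let $\beta$ be given by \eqref{two} with any $\beta^\pm>0$ and any nonconstant real-analytic $f$. For every $k\in\mathbb N$ and $\delta_0>0$ there are $T\in(0,\infty)$ and a real-analytic $h_0>f$, with
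\[
\|h_0-\max f\|_{C^k}<\delta_0,\qquad \bar h=\int_\TT h_0<\max f,
\]
for which the following holds. On $[0,T)$ the solution of \eqref{muskat} is a smooth graph $y=h(x',t)>f(x')$, it satisfies the RT condition, and $p\ge0$, $|\p_{x'}h|\le\delta_0$. As $t\to T$, $h(\cdot,t)$ converges uniformly, and
\[
\min_\TT\big(h(\cdot,T)-f\big)=0 .
\]
\end{theorem}

We say that $\beta$ has \emph{bounded vertical variation} if
\begin{equation}\label{BV}
\int_\TT|D_y\beta(x',\cdot)|\big((0,R)\big)\,dx'<\infty\qquad\text{for every }R>0 .
\end{equation}
This holds if $\beta$ is $BV$ on bounded strips, and it holds for \eqref{two} with any measurable $f$.

\begin{theorem}[Global well-posedness]\label{wp}
Let $d\ge2$, and assume \eqref{ell} and \eqref{data}.
\begin{enumerate}
\item[(a)] There is an admissible weak solution on $[0,\infty)$.
\item[(b)] If \eqref{BV} holds, it is unique and $\chi\in C([0,\infty);L^1(\DD))$. Any two admissible solutions satisfy
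\[
\int_\DD(\chi_1-\chi_2)^+(t)\,dx\le\int_\DD(\chi_1-\chi_2)^+(0)\,dx .
\]
\item[(c)] Suppose that, for some $k\in[0,H]$, $\chi_0=1$ on $\{y<k\}$ and $\beta$ is nondecreasing in $y$ on $\{k<y<H\}$. Then every weak solution is admissible.
\item[(d)] Let $\beta$ be given by \eqref{two} with $f$ Lipschitz and $\beta^+\ge\beta^-$. If $\chi_0$ is an indicator function, then so is $\chi(\cdot,t)$ for every $t$.
\end{enumerate}
\end{theorem}

Part (a) is proved by a standard approximation and is included for completeness. The next theorem needs neither \eqref{BV} nor admissibility.

\begin{theorem}[Decay to equilibrium]\label{decay}
Let $d\ge2$, assume \eqref{ell} and \eqref{data}, and set
\[
\gamma=\frac{\lambda\bar h}{3+13H^2},\qquad \mathscr E(t)=\int_\DD\big|\chi(x,t)-\one_{\{y<\bar h\}}\big|\,|y-\bar h|\,dx .
\]
Every weak solution satisfies $\mathscr E(t)\le\mathscr E(0)e^{-\gamma t}$. Moreover, with $r(t)=C(d,H)e^{-\gamma t/(2d+1)}$,
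\begin{equation}\label{confine}
\chi(\cdot,t)=1\ \text{ a.e.\ on }\{y<\bar h-r(t)\},\qquad \chi(\cdot,t)=0\ \text{ a.e.\ on }\{y>\bar h+r(t)\}.
\end{equation}
If the solution is global and $\beta$ is constant near $\{y=\bar h\}$, then after a finite time the solution is classical. Its free boundary is then an analytic graph, which converges to $\bar h$ exponentially in every $C^j(\TT)$.
\end{theorem}

\begin{corollary}[Dry zones]\label{dry}
Let $d=2$, and let $\beta$ be given by \eqref{two} with $f$ real-analytic. If $f$ is not constant, the solution of Theorem \ref{collision} has a unique admissible continuation to $[0,\infty)$, and after a finite time a nonempty open subset of $\DD^-$ is dry forever. If $f$ is constant, no solution starting from a continuous graph $h_0>f$ reaches $\Gp$.
\end{corollary}

The first assertion follows from Theorem \ref{wp}, \eqref{confine} and $\bar h<\max f$. The second follows from Lemma \ref{entropy} below, with $k=\min h_0$.

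\begin{remark}
For two layers with $\beta^+\ge\beta^-$, Theorem \ref{wp}(c) applies with $k=0$. The solution is then unique among all weak solutions, and for Lipschitz $f$ the interface stays sharp through the crossing. Uniqueness among all weak solutions also holds for any $\beta^\pm$ when $h_0\ge\max f$. This covers the flat jump of \cite[Theorem 2]{GBS} with no smallness assumption.
\end{remark}

\begin{remark}
If $\beta^+<\beta^-$, admissibility is a real restriction: it says that the medium cannot sustain suction. Part (d) fails in this case. A small ball of fluid just above $\Gp$ falls with $p=0$ and enters $\DD^-$ with saturation $\beta^+/\beta^-$. The formation of the dry zone does not depend on this choice of model, since Theorem \ref{decay} allows pressures of either sign.
\end{remark}

\begin{remark}
We do not prove uniqueness without \eqref{BV}, and we make no claim about the regularity of $\Gamma(t)$ during the crossing.
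\end{remark}

\subsection{Notation used throughout the paper}
We write $\phi=p+y$ for the potential. For functions, $z^\pm=\max(\pm z,0)$. Integrals with no domain indicated are over $\DD$, and double integrals are over space and time. The gradient of a Sobolev function vanishes a.e.\ on each of its level sets, and we use this often. In particular, $\nabla p+\chi e=\chi\nabla\phi$. For $s\neq0$ of either sign, we set
\[
\psi^s(t)=\frac1s\int_t^{t+s}\psi(t')\,dt',\qquad\text{so that}\qquad \p_t\psi^s=\frac{\psi(t+s)-\psi(t)}s .
\]

\section{The Muskat problem in the weak formulation}

\subsection{Basic energy laws}
Versions of Lemmas \ref{vanish} and \ref{sign} are classical for the dam problem; see \cite{CG,Car}.

\begin{lemma}\label{vanish}
Let $(\chi,p)$ be a weak solution, and let $\psi\in L^2_{\rm loc}((0,T);H^1(\DD))$ satisfy $\psi(1-\chi)=0$. Then $\int\beta\nabla\phi\cdot\nabla\psi\,dx=0$ for a.e.\ $t$.
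\end{lemma}

\begin{proof}
It suffices to show that the space-time integral vanishes when $\psi\ge0$ has compact support in time. Testing \eqref{weak} with $\psi^s$ gives
\[
\iint\beta\chi\nabla\phi\cdot\nabla\psi^s=\iint(\chi-1)\p_t\psi^s=\frac1s\iint(\chi(t)-1)\psi(t+s).
\]
The right side is nonpositive for $s>0$ and nonnegative for $s<0$. Let $s\to0$ from both sides and use $\chi\nabla\psi=\nabla\psi$.
\end{proof}

For $k\ge0$ we define
\[
E(k,t)=\int\chi\,(y-k)^+dx,\qquad \widetilde E(k,t)=\int(1-\chi)(k-y)^+dx .
\]

\begin{lemma}[Energy laws at every level]\label{entropy}
A weak solution satisfies $\int\chi\,dx=\bar h$ and
\begin{equation}\label{levels}
\p_tE=-\int\beta\chi|\nabla(\phi-k)^+|^2dx,\qquad \p_t\widetilde E=-\int\beta\chi|\nabla(k-\phi)^+|^2dx .
\end{equation}
Hence the properties ``$\chi=0$ on $\{y>k\}$'' and ``$\chi=1$ on $\{y<k\}$'' are preserved in time. In particular $\chi=p=0$ for $y>H$.
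\end{lemma}

\begin{proof}
Let $F$ be Lipschitz and piecewise $C^1$. Test \eqref{weak} with $F(y)$ times a function of $t$, and apply Lemma \ref{vanish} to $\psi=F(\phi)-F(y)$. This gives
\[
\frac d{dt}\int\chi F(y)\,dx=-\int\beta\chi F'(\phi)|\nabla\phi|^2dx .
\]
Take $F=1$, $F=(y-k)^+$ and $F=-(k-y)^+$.
\end{proof}

We denote by $\nu$ the distribution $\langle\nu,\varphi\rangle=-\iint\beta\nabla p\cdot\nabla\varphi$, for $\varphi\in C_c^\infty(\overline\DD\times(0,T))$.

\begin{lemma}\label{sign}
For an admissible solution and $\varphi\ge0$,
\[
\langle\nu,\varphi\rangle\ge\limsup_{\eps\to0}\iint\beta\,\p_y\varphi_\eps,\qquad \varphi_\eps=\min(\varphi,p/\eps).
\]
\end{lemma}

\begin{proof}
Lemma \ref{vanish} gives $-\iint\beta\nabla p\cdot\nabla\varphi_\eps=\iint\beta\p_y\varphi_\eps$. The remainder satisfies
\[
-\iint\beta\nabla p\cdot\nabla(\varphi-\varphi_\eps)=\iint_{\{p<\eps\varphi\}}\beta\Big(\frac{|\nabla p|^2}\eps-\nabla p\cdot\nabla\varphi\Big)\ge-\frac\eps4\iint\beta|\nabla\varphi|^2 .\qedhere
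\]
\end{proof}

\subsection{The local obstacle problem}
The next lemma localizes the transformation used in \cite{Tor,AK}.

\begin{lemma}\label{baiocchi}
Let $(\chi,p)$ be admissible, $B\subset\DD$ a ball and $0<\tau\le t$. Suppose that $\beta$ equals a constant $\beta_0$ on $B+\beta_0se$ for all $0\le s\le\tau$. Set
\[
w(x)=\beta_0\int_0^\tau p(x+\beta_0se,t-s)\,ds,\qquad \chi^\tau(x)=\chi(x+\beta_0\tau e,t-\tau).
\]
Then, a.e.\ in $B$, $\chi(\cdot,t)=1$ where $w>0$ and $\chi(\cdot,t)=\chi^\tau$ where $w=0$. If $\chi^\tau=0$ in $B$, then $\Delta w=\one_{\{w>0\}}=\chi(\cdot,t)$ in $B$.
\end{lemma}

\begin{proof}
In a frame falling with speed $\beta_0$, \eqref{weak} reads $\chi_t=\beta_0\Delta p$. Hence $\Delta w=\chi(\cdot,t)-\chi^\tau$. By Lemma \ref{sign}, $\Delta p\ge0$, so $\chi$ is nondecreasing in time in this frame. Therefore $p(1-\chi)=0$ implies $w(1-\chi(\cdot,t))=0$. Since $w\in W^{2,2}_{\rm loc}$, we have $\Delta w=0$ a.e.\ on $\{w=0\}$.
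\end{proof}

We combine this with the regularity theory of Caffarelli and Kinderlehrer \& Nirenberg.

\begin{lemma}[\cite{Caf,KN}; see also \cite{PSU}]\label{flat}
There is $\eps_0(d)>0$ with the following property. Let $w\ge0$ solve $\Delta w=\one_{\{w>0\}}$ in $B_1$. Suppose that $w>0$ a.e.\ on $\{y<-\eps\}$ and $w=0$ on $\{y>\eps\}$, where $\eps\le\eps_0$. Then $\{w>0\}=\{y<g(x')\}$ in $B_{1/2}$, where $g$ is analytic and $\|g\|_{C^j}\le C_j\eps^{1/2}$ for every $j$.
\end{lemma}

The theorem is usually stated for $w$ uniformly close to $\frac12(y^-)^2$, which follows from our hypothesis by compactness. The factor $\eps^{1/2}$ comes from interpolating between $|g|\le\eps$ and the universal bounds on the derivatives of $g$.

\section{Proof of Theorem \ref{collision}: Collision in finite time}

In this section $d=2$. We write $x$ for the horizontal variable and $X=(x,y)$ for points. Let $f_*=\max f$. Since $f$ is analytic and nonconstant, its maximum is attained at finitely many points $x_j$. Put $X_j=(x_j,f_*)$.

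We use the following result \cite[Theorem 1]{GBS}. If $h_0\in H^2$ lies above $f$ and satisfies the RT condition, then \eqref{muskat} has a unique local solution, with $h$ continuous in time with values in $H^2$, and $p$ continuous with values in $H^{2.5}$ of each layer. (The mean depth is normalized to $2$ there, but its value plays no role.) In particular $h$ is $C^1$ in $(x,t)$, and $\nabla p$ is continuous up to the boundary of each layer.

\subsection{Conformal charts}
We call $v$ \emph{$\beta$-harmonic} if $\div(\beta\nabla v)=0$, with zero flux through $\{y=0\}$. The map $\zeta\mapsto\zeta+if(\zeta)$ is conformal near the real axis and sends it to $\Gp$. In any conformal coordinate $\zeta=\xi+i\eta$ in which $\DD^+$ is $\{\eta>0\}$, the equation becomes $\div(b\nabla v)=0$, where $b=\beta/\beta^+$ depends only on the sign of $\eta$.

The functions $v(\xi,\eta)-v(\xi,-\eta)$ and $\beta^+v(\xi,\eta)+\beta^-v(\xi,-\eta)$, defined for $\eta>0$, extend harmonically by reflection. So $v$ is analytic up to $\Gp$ from each side. Moreover, if $r$ is small and $v$ is $\beta$-harmonic in $B_r(X)\cap\DD$, then
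\begin{equation}\label{interior}
|\nabla v(X)|\le Cr^{-1}\sup_{B_r(X)\cap\DD}|v| .
\end{equation}
Derivatives at the points $X_j$ are taken from above.

Near $X_j$, split the harmonic function $y$ into its even and odd parts in $\eta$, and set $Y=y_{\rm even}+y_{\rm odd}/b$. Then $Y$ is $\beta$-harmonic, $Y=y$ in $\DD^+$, and $\p_yY>0$ near $X_j$.

We use two charts near each $X_j$, namely
\[
x+iy=z_\pm(\zeta)=\omega+if(\omega),\qquad \omega=x_j+\zeta\pm\mu\zeta^2 .
\]
Put $\vartheta_\pm=\arg z_\pm'$, regarded as functions of $X$. Since $z_\pm'(0)=1$, they vanish at $X_j$. We fix $\mu$ so large that, near $X_j$,
\begin{equation}\label{chart}
\pm\p_y\vartheta_\pm\ge|\p_x\vartheta_\pm| .
\end{equation}
Given a $\beta$-harmonic potential $\phi=p+y$ and $\alpha\in(0,\pi/2)$, we define, in the chart $z_\pm$,
\[
W_\pm=\pm\cos\alpha\;\p_\xi(\phi-Y)+\sin\alpha\;b\,\p_\eta(\phi-Y).
\]
In $\DD^+$ we have $\phi-Y=p$. Writing $\nabla p=|\nabla p|(\sin\Theta,-\cos\Theta)$ there, we find
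\begin{equation}\label{angle}
W_\pm=|z_\pm'|\,|\nabla p|\,\sin\big(\pm(\Theta-\vartheta_\pm)-\alpha\big).
\end{equation}
On an RT-stable free boundary, $\tan\Theta=h_x$.

\begin{lemma}[Maximum principle across $\Gp$]\label{maxW}
On a bounded open subset of the chart where $\phi$ is $\beta$-harmonic and $W_\pm$ is continuous up to the boundary, $W_\pm$ attains its maximum on the boundary.
\end{lemma}

\begin{proof}
The functions $U=\p_\xi(\phi-Y)$ and $V=b\,\p_\eta(\phi-Y)$ are continuous across $\eta=0$, hence locally Lipschitz. They satisfy $V_\xi=bU_\eta$ and $V_\eta=-bU_\xi$. Therefore
\[
\det\nabla(W_\pm,V)=\mp\, b\cos\alpha\,|\nabla U|^2 .
\]
If $k$ exceeds the boundary maximum, then $(W_\pm-k)^+$ has compact support, and so $\det\nabla((W_\pm-k)^+,V)$ has integral zero. Thus $\nabla U=\nabla V=0$ a.e.\ on $\{W_\pm>k\}$, and $(W_\pm-k)^+=0$.
\end{proof}

Fix $\alpha_0\in(0,\pi/12)$ with $\tan3\alpha_0\le\min(\eps_0,\delta_0)$. If $\nabla\phi(X_j)=0$, then $W_\pm(X_j)=-\sin\alpha$. So we can choose disjoint discs $B_j\Subset\DD$ centred at the $X_j$, and $\alpha_1\in(0,1)$, with the following properties.
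\begin{itemize}
\item On $\overline B_j$ both charts are defined, \eqref{chart} holds and $|\vartheta_\pm|\le\alpha_0/2$.
\item At any point where $|\nabla\phi|\le\alpha_1$ we have $|\Theta|\le3\alpha_0$. If the point lies in $\overline B_j$, we also have $W_\pm<0$ for all $\alpha\in[\alpha_0,2\alpha_0]$.
\end{itemize}

\subsection{The initial data}

\begin{lemma}\label{PhiPsi}
There are $\beta$-harmonic functions $\Phi,\Psi$ in a strip $\{0<y<f_*+\delta\}$ such that
\[
\Psi(X_j)<0\ \text{ for all }j,\qquad \Psi+\beta^+\p_y\Phi>0\ \text{ on }\{y=f_*\},\qquad \int_\TT\Phi(x,f_*)\,dx<\min_j\Phi(X_j).
\]
\end{lemma}

\begin{proof}
For smooth $\varphi$ on $\TT$, let $P_\delta\varphi$ be the $\beta$-harmonic function in $\{y<f_*+\delta\}$ that equals $\varphi$ on the top line. By the De Giorgi-Nash boundary estimate, $P_\delta\varphi(\cdot,f_*)\to\varphi$ uniformly as $\delta\to0$.

Take $\varphi\le0$, not identically zero, vanishing near each $x_j$. Put $\Phi=P_\delta\varphi$. The third inequality holds for small $\delta$.

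In a half-disc of fixed radius centred at $(x_j,f_*+\delta)$, both $\Phi$ and $Y-f_*-\delta$ are negative and $\beta$-harmonic, and both vanish on the top line. By the boundary Harnack principle \cite{CFMS}, the logarithm of their ratio is H\"older continuous near $X_j$, with exponent $\sigma$ and seminorm independent of $\delta$. Hence, for some $\kappa>0$,
\[
\Phi=\kappa(Y-f_*-\delta)+O(\kappa\delta^{1+\sigma})\qquad\text{in }B_\delta(X_j).
\]
By \eqref{interior}, $\p_y\Phi(X_j)=\kappa(1+O(\delta^\sigma))>0$ for small $\delta$. Fix such a $\delta$.

We can now choose a smooth $\psi$ with $\psi(x_j)<0$ and $\psi+\beta^+\p_y\Phi(\cdot,f_*)>0$. Take $\Psi=P_{\delta'}\psi$ with $\delta'<\delta$ small, and restrict both functions to the smaller strip.
\end{proof}

In what follows $\eps$ is small and $0<c\le\eps^2$. Constants do not depend on $\eps$ or $c$. Let
\[
c_\eps=\max_x\big(f(x)-\eps\Phi(x,f(x))\big),\qquad \phi_0=c_\eps+c+\eps\Phi,\qquad p_0=\phi_0-y .
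\]
Let $X_*\in\Gp$ be a point where the maximum is attained. As $\eps\to0$, $X_*$ approaches the set $\{X_j\}$, and $c_\eps=f_*-\eps\min_j\Phi(X_j)+o(\eps)$.

We have $p_0\ge c$ on $\Gp$, with equality at $X_*$, and $\nabla p_0=-e+O(\eps)$. So $\{p_0=0\}$ is an analytic graph $y=h_0(x)>f(x)$, with $\|h_0-f_*\|_{C^k}\le C_k\eps$. The pressure corresponding to $h_0$ is $p_0$, so the RT condition holds. For small $\eps$,
\[
\bar h=c_\eps+\eps\int_\TT\Phi(x,f_*)\,dx+O(\eps^2)<f_* .
\]
Let $[0,T)$ be the maximal interval on which the solution exists, lies above $\Gp$ and satisfies the RT condition.

\subsection{Barriers}

\begin{lemma}\label{barrier}
For small $\eps$ we have $T\le Cc/\eps$. For $t<T$, $|\phi-\phi_0|\le C\eps t$ in $\Omega(t)$ and $|h-h_0|\le C\eps t$.
\end{lemma}

\begin{proof}
For $0<\iota<\eps$ and a large constant $K$, set
\[
\overline\phi=\phi_0+\eps t\Psi+\iota,\qquad \underline\phi=\phi_0-\eps Kt-\iota .
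\]
We claim that $\underline\phi<\phi<\overline\phi$ in $\overline{\Omega(t)}$ for $t<\min(T,t_0)$, where $t_0$ is a small constant. As long as this holds, $|h-f_*|\le C\eps$, because $\phi=h$ on $\Gamma(t)$. In particular the barriers are defined on $\overline{\Omega(t)}$.

By the maximum principle, a first contact occurs at a point of $\Gamma(t)$. Suppose that $\overline\phi=\phi$ there. Then $\nabla\phi=\nabla\overline\phi+sn$ with $s\ge0$. So the gradient of $\overline p=\overline\phi-y$ is parallel to $n$. It is close to $-e$, hence $n\cdot\nabla\overline p<0$. At the contact point,
\begin{align*}
\frac d{dt}\overline p(x,h(x,t),t)&=\overline p_t-\beta^+\nabla\phi\cdot\nabla\overline p\ \ge\ \overline p_t-\beta^+\nabla\overline\phi\cdot\nabla\overline p\\
&=\eps\big(\Psi+\beta^+\p_y\Phi+O(t+\eps)\big)>0 .
\end{align*}
This is impossible, since $\overline p(x,h(x,t),t)$ vanishes at the contact time and was positive before.

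At a contact with $\underline\phi$ we have $\nabla\phi=\nabla\underline\phi-sn$ with $s\ge0$. The same computation bounds the derivative of $\underline\phi-y$ from above by $\eps(-K+\beta^+\p_y\Phi)<0$, which is again impossible. This proves the claim.

Let $\iota\to0$. We obtain the bound on $\phi-\phi_0$, and evaluating it on $\Gamma(t)$ gives the bound on $h-h_0$. The function $p_0+\eps t\Psi$ is nonnegative on $\Gamma(t)$ and strictly decreasing in $y$. Hence it is positive at $X_*$, that is, $c+\eps t\Psi(X_*)>0$. Since $\Psi(X_*)\le-1/C$, we get $\min(T,t_0)\le Cc/\eps<t_0$.
\end{proof}

\subsection{Estimates up to the collision}
Fix $K_1>\beta^+\max_{j,\pm}\sup_{B_j}|\nabla\vartheta_\pm|$, and define $W_\pm$ with $\alpha=\alpha_0+K_1t$. Since $T\le C\eps$, we have $\alpha\le2\alpha_0$ for small $\eps$. Let $T'\le T$ be maximal such that, for $t<T'$,
\begin{equation}\label{boot}
W_\pm<0\ \text{ on }\overline{\Omega(t)}\cap\overline B_j\ \text{ for all }j,\qquad |\nabla\phi|<\alpha_1\ \text{ on }\overline{\Omega(t)}\setminus\textstyle\bigcup_jB_j .
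\end{equation}
Then $T'>0$, because $|\nabla\phi_0|\le C\eps$. We show that $T'=T$.

\smallskip\noindent\emph{Step 1: slope and sign of the pressure.}
By \eqref{boot} and \eqref{angle}, $|\Theta|\le3\alpha_0$ in $\overline{\Omega(t)\cap\DD^+}$ for $t<T'$. So $|h_x|\le\tan3\alpha_0$. Also $p_y\le0$ in the upper layer, and thus $p\ge0$ there. In $\DD^-$ the pressure is harmonic, with $p\ge0$ on $\Gp$ and $p_y=-1$ on the bottom. Hence $p\ge0$ everywhere, and the solution is admissible on $[0,T')$.

\smallskip\noindent\emph{Step 2: smoothness.}
The RT condition gives $h_t+\beta^+=\beta^+|p_y|(1+h_x^2)>0$. Let $0<t_1<t_2\le T'$, and suppose that $\inf_{t<t_2}\min(h-f)>0$. For $t\in[t_1,t_2)$, the quantity $h+\beta^+t-h_0$ is bounded below by a positive constant. So Lemma \ref{baiocchi} applies, with $\tau=t$ and $\chi^\tau=0$, in balls of a fixed small radius centred on $\Gamma(t)$.

By Step 1 and Lemma \ref{flat}, $h(\cdot,t)$ is bounded in every $C^j$, uniformly on $[t_1,t_2)$. By Schauder estimates, the same is true of $p$ near $\Gamma(t)$, and hence of $h_t$. By interpolation, $h_{xt}$ is continuous. If $T'<T$, these conclusions extend to $t=T'$.

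\smallskip\noindent\emph{Step 3: the gradient outside the discs.}
Let $0<t<T'$ and $r=\beta^+t/2$. Consider $X\in\Gamma(t)$ outside the concentric discs $\frac12B_j$. For small $\eps$, the distance from $X$ to $\Gp$ is bounded below, and $B_r(X)\subset\DD^+$. By Lemma \ref{barrier}, $B_r(X)+\beta^+te$ lies above $\Gamma(0)$, and $\Gamma(t)\cap B_r(X)$ lies within $C\eps r$ of the horizontal line through $X$.

Lemmas \ref{baiocchi} and \ref{flat} show that the graph, rescaled by $r$, has $C^3$ norm at most $C\eps^{1/2}$. The harmonic function $\phi-\phi(X)$ is $O(\eps r)$ in $B_r(X)\cap\Omega(t)$, and $\phi=y$ on $\Gamma(t)$. Schauder estimates give $|\nabla\phi|\le C\eps^{1/2}$ in $B_{r/4}(X)\cap\Omega(t)$.

At points whose distance from $\Gamma(t)$ is at least $r/4$, we apply \eqref{interior} to $\phi-\phi_0$ and get $|\nabla\phi|\le C\eps$. Thus, for small $\eps$,
\begin{equation}\label{outside}
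|\nabla\phi|\le C\eps^{1/2}\le\alpha_1/2\qquad\text{on }\overline{\Omega(t)}\setminus\textstyle\bigcup_jB_j .
\end{equation}

\smallskip\noindent\emph{Step 4: the angle inside the discs.}
Suppose that $T'<T$. By \eqref{outside}, it is the first condition in \eqref{boot} that fails at $T'$. Say that $\max W_+=0$ on $\overline{\Omega(T')}\cap\overline B_j$, and write $\vartheta=\vartheta_+$. By \eqref{outside}, $W_+<0$ on $\p B_j$. So Lemma \ref{maxW} gives a zero of $W_+$ on $\Gamma(T')\cap B_j$.

At this point $\nabla p\neq0$. By \eqref{angle}, $\Theta-\vartheta-\alpha$ vanishes there, and it is nonpositive in the nearby fluid for $t\le T'$. Let $s$ be arclength, increasing with $x$, and let $D_t$ be the derivative along the normal motion of $\Gamma(t)$. Then
\begin{equation}\label{touch}
\p_s\Theta=\p_s\vartheta,\qquad \p_n\Theta\ge\p_n\vartheta,\qquad D_t(\Theta-\vartheta)\ge K_1 .
\end{equation}

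The normal velocity is $\mathcal V=\beta^+(|\nabla p|-\cos\Theta)$, and $D_t\Theta=\p_s\mathcal V$. Since $\log|\nabla p|-i\Theta$ is holomorphic, $\p_s|\nabla p|=-|\nabla p|\p_n\Theta$. The first two relations in \eqref{touch} now give
\begin{align*}
D_t(\Theta-\vartheta)&=\beta^+\big(-|\nabla p|\p_n\Theta+\sin\Theta\,\p_s\Theta\big)-\beta^+\big(|\nabla p|-\cos\Theta\big)\p_n\vartheta\\
&\le\beta^+\big(\p_y\vartheta-2|\nabla p|\,\p_n\vartheta\big).
\end{align*}
We have no bound on $|\nabla p|$, but \eqref{chart} and $|\Theta|<\pi/4$ give $\p_n\vartheta\ge0$. So $D_t(\Theta-\vartheta)<K_1$, which contradicts \eqref{touch}.

For $W_-$, the inequalities are reversed, $K_1$ is replaced by $-K_1$, and $\p_n\vartheta_-\le0$. This gives the same contradiction. Hence $T'=T$.

\subsection{Conclusion}
The time $T$ is finite. The functions $h+\beta^+t$ are bounded, uniformly Lipschitz in $x$ and increasing in $t$. So $h(\cdot,t)$ converges uniformly to some $h(\cdot,T)\ge f$.

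Suppose that $h(\cdot,T)>f$ everywhere. By Step 2 the convergence holds in every $C^j$, and the pressures converge as well. In the upper layer of the fluid, the limit pressure is harmonic and nonnegative, and it is not identically zero by \eqref{outside}. Hopf's lemma gives the RT condition at time $T$. The local theorem then extends the solution beyond $T$, contradicting maximality. Hence $\min(h(\cdot,T)-f)=0$. The other assertions of Theorem \ref{collision} follow from Steps 1 and 2. \qed

\section{Proof of Theorem \ref{wp}: Global well-posedness}

In this section $\mathcal B=\TT\times(0,H+1)$.

\subsection{Existence}
We use implicit time discretization, as in \cite{AL}. Let $\sigma(s)=\min(s^+/\eps,1)$ and $a(s)=\sigma(s)+\eps s$. Starting from $p^0=a^{-1}(\chi_0)\in[0,\eps]$, we find $p^n\in H^1(\mathcal B)$ such that
\[
\int_{\mathcal B}\frac{a(p^n)-a(p^{n-1})}\eps\,\varphi+\beta\big(\nabla p^n+\sigma(p^n)e\big)\cdot\nabla\varphi\,dx=0\qquad\text{for all }\varphi\in H^1(\mathcal B).
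\]
A solution exists by Schauder's theorem, after freezing the bounded terms $\sigma(p^n)$.

The step preserves order. Indeed, let $q$ be the difference of two solutions with ordered data, and test with $\min(q^+/\delta,1)$. The gravity term is bounded by $\Lambda\eps^{-1}\int_{\{0<q<\delta\}}|\nabla q|$, which tends to zero with $\delta$. Both $0$ and the function $P(y)$ defined by $P'=-\sigma(P)$, $P(H)=\eps$ are stationary. Hence
\[
0\le p^n\le P,\qquad P=\eps+H-y\ \text{ for }y\le H,\qquad P=\eps e^{-(y-H)/\eps}\ \text{ for }y\ge H .
\]
Next test with $p^n$, and use $(a(p^n)-a(p^{n-1}))p^n\ge\int_{p^{n-1}}^{p^n}sa'(s)\,ds$. This shows that the piecewise constant interpolant $p_\eps$ is bounded in $L^2(0,T;H^1(\mathcal B))$ for each $T$.

The equation then gives $\|a(p_\eps)(t)-a(p_\eps)(t')\|_{(H^1)^*}\le C(|t-t'|+\eps)^{1/2}$. Along a subsequence, $p_\eps\rightharpoonup p$ in $L^2H^1$ and $a(p_\eps)\to\chi$ in $L^\infty(H^1)^*$, locally in time. Also $\sigma(p_\eps)\rightharpoonup\chi$. The limits satisfy $0\le\chi\le\one_{\{y<H\}}$ and $0\le p\le(H-y)^+$. Since $|p_\eps(1-a(p_\eps))|\le C\eps$, we get $\iint p(1-\chi)=0$. The limits, extended by zero, satisfy \eqref{weak}. This proves (a).

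\subsection{A chain rule along vertical trajectories}
Assume \eqref{BV} and fix $T<\infty$. For $y<0$, extend $\chi$ by zero and $\beta$ by $\lambda$. Set $\mathcal Tz=\p_tz-\p_y(\beta z)$. Then \eqref{weak} says that $\mathcal T\chi=\nu$ on $\TT\times\RR\times(0,T)$.

Let $\varpi_{x'}$ be the positive part of $D_y(\beta(x',\cdot)\one_{\{y>0\}})$, restricted to $[0,H]$. By \eqref{BV}, $\varpi=dx'\otimes\varpi_{x'}$ is a finite measure. In Lemma \ref{sign}, integrate by parts on each vertical line and use $0\le\varphi_\eps\le\varphi$. For an admissible solution this gives
\begin{equation}\label{lower}
\nu\ge-\varpi\otimes dt .
\end{equation}
So $\nu$ is a measure supported in $\{0\le y\le H\}$, and $|\nu|\le\nu+2\varpi\otimes dt$. Therefore, for Lipschitz $\varphi$,
\begin{equation}\label{dominate}
\int|\varphi|\,d|\nu|\le C\|\nabla\varphi\|_{L^2(\mathcal B\times(0,T))}+C\iint|\varphi|\,d\varpi dt .
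\end{equation}
In particular $|\nu|(\{t_1\le t\le t_2\})\le C(t_2-t_1)$. Both bounds also hold for the difference of two such measures.

Let $\eta(x)=\int_0^y\beta(x',y')^{-1}dy'$. Define the free-fall flow $Y_s$ by keeping $x'$ fixed and setting $\eta(Y_sx)=\eta(x)-s$. Then $|Y_sx-x|\le\Lambda|s|$, and $(Y_sx-x)/s\to-\beta(x)e$ for a.e.\ $x$. Let $S_s$ be the push-forward of densities by $Y_s$. In the coordinates $(x',\eta)$ we have $dx=\beta\,dx'd\eta$, and $S_s$ is a translation of $\beta z$. Thus $S_s$ is a strongly continuous group of isometries of $L^1$, and $S_s|z|=|S_sz|$.

\begin{lemma}\label{chain}
Let $z$ be the saturation of an admissible solution, or the difference of two, and let $\nu=\mathcal Tz$. Then $z\in C([0,T];L^1)$, and $\mathcal Tz^+=\theta\nu$ for a Borel function $0\le\theta\le1$.
\end{lemma}

\begin{proof}
Let $\varphi$ be measurable, and Lipschitz in $(y,t)$ uniformly in $x'$. Suppose that $|\varphi|\le\psi$, where $\psi$ is continuous with compact support. Mollifying $\varphi$ shows that
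\[
\Big|\iint z(\varphi_t-\beta\varphi_y)\Big|\le\int\psi\,d|\nu| .
\]
Now let $\psi\ge0$ be smooth, bounded and Lipschitz, and let $\zeta(x)$ be smooth with compact support and $|\zeta|\le\psi(\cdot,t_2)$. The function $\zeta(Y_{t_2-t}x)$ is annihilated by $\p_t-\beta\p_y$. Multiply it by cutoffs approximating $\one_{[t_2-s,t_2]}(t)$, apply the last inequality, and take the supremum over $\zeta$. We obtain
\[
\int_{\TT\times\RR}|z(t_2)-S_sz(t_2-s)|\,\psi(\cdot,t_2)\,dx\le\int_{\{t_2-s\le t\le t_2\}}(\psi+C_\psi s)\,d|\nu| .
\]
The choice $\psi=1$ gives the continuity in $L^1$.

Put $D_sz=(z(t)-S_sz(t-s))/s$. For $\psi$ with compact support, integration in $t_2$ gives
\[
\limsup_{s\to0}\iint|D_sz|\,\psi\le\int\psi\,d|\nu| .
\]
We have $\big|D_s|z|\big|\le|D_sz|$, and $D_s|z|\to\mathcal T|z|$ in distributions. So $\mathcal T|z|$ is a measure with $\big|\mathcal T|z|\big|\le|\nu|$. The claim follows from $z^+=(z+|z|)/2$.
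\end{proof}

\subsection{The contraction estimate}
Let $z=\chi_1-\chi_2$, $q=p_1-p_2$ and $\nu=\mathcal Tz$. By Lemma \ref{chain}, $\mathcal Tz^+=\theta\nu$ and $\mathcal Tz^-=(\theta-1)\nu$.

\smallskip\noindent\emph{Step 1: rough test functions.}
Let $\mathcal X$ be the space of bounded functions in $L^2(0,T;H^1(\mathcal B))$. We say that a sequence converges in $\mathcal X$ if it is uniformly bounded and converges in $L^2H^1$.

If smooth functions tend to zero in $\mathcal X$, then a subsequence tends to zero uniformly in $y$ for a.e.\ $(x',t)$. By \eqref{dominate} and dominated convergence, they tend to zero in $L^1(|\nu|)$. Hence, for each bounded Borel function $g$, the map $\varphi\mapsto\int g\varphi\,d\nu$ has a unique sequentially continuous extension to $\mathcal X$. We denote it by $\langle g\nu,\cdot\rangle$. By approximation,
\begin{equation}\label{pair}
|\langle g\nu,\psi\rangle|\le\|g\|_{L^1(|\nu|)}\|\psi\|_{L^\infty},\qquad \langle\zeta\nu,\psi\rangle=-\iint\beta\nabla q\cdot\nabla(\zeta\psi)\quad\text{for smooth }\zeta .
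\end{equation}

\smallskip\noindent\emph{Step 2: the two signs agree.}
Let $0\le\psi\in\mathcal X$ have compact support in time, and suppose that $\psi z^+=0$. Then
\[
\langle\theta\nu,\psi^s\rangle=-\frac1s\iint z^+(t)\psi(t+s)+\iint\beta z^+\p_y\psi^s .
\]
The last integral tends to $\iint\beta z^+\p_y\psi=0$. The first term on the right is nonpositive for $s>0$ and nonnegative for $s<0$. Letting $s\to0$ from both sides gives $\langle\theta\nu,\psi\rangle=0$. In the same way, $\langle(\theta-1)\nu,\psi\rangle=0$ if $\psi z^-=0$.

If $q>0$, then $p_1>0$, so $\chi_1=1$ and $z^-=0$. Likewise $z^+=0$ where $q<0$. Let $0\le\xi\in C_c^\infty(0,T)$, and set
\[
a_\pm=\min(q^\pm/\eps,1),\qquad a_0=1-a_+-a_- .
\]
It follows that $\langle\theta\nu,\xi a_-\rangle=0$ and $\langle\theta\nu,\xi a_+\rangle=\langle\nu,\xi a_+\rangle$.

\smallskip\noindent\emph{Step 3: the set where the pressures coincide.}
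Here we replace $\theta$ by a smooth function, adapting a device of Blanchard \& Porretta \cite{BP}. Choose a smooth $\zeta$ with $0\le\zeta\le1$ and $\|\theta-\zeta\|_{L^1(|\nu|)}\le\delta$. By Step 2 and \eqref{pair},
\[
-\iint z^+\xi'=\langle\theta\nu,\xi\rangle\le-\iint\xi\beta\,\nabla q\cdot\nabla(a_++\zeta a_0)+\delta\|\xi\|_{L^\infty}.
\]
Since $a_+$ is nondecreasing in $q$ and $a_-$ is nonincreasing,
\[
\nabla q\cdot\nabla(a_++\zeta a_0)=(1-\zeta)\nabla q\cdot\nabla a_+-\zeta\nabla q\cdot\nabla a_-+a_0\nabla q\cdot\nabla\zeta\ \ge\ a_0\nabla q\cdot\nabla\zeta .
\]
As $\eps\to0$, $a_0\nabla q\to0$ in $L^2$. Letting $\eps\to0$ and then $\delta\to0$, we see that $\int z^+dx$ is nonincreasing. Since $z\in C([0,T];L^1)$, this is the contraction estimate. If the data coincide, then $z=0$. Hence $\nu=0$, $\nabla q=0$ and $q=0$. This proves (b).

\subsection{The sign of the pressure}
Under the hypotheses of (c), Lemma \ref{entropy} gives $\widetilde E(k,t)=0$ and $\chi\nabla(k-\phi)^+=0$. Where $\chi<1$ we have $\phi=y\ge k$. So $\nabla(k-\phi)^+=0$ a.e., and thus $\phi\ge k$. Consequently $p^-$ vanishes outside $\{k<y<H\}$. Lemma \ref{vanish}, with $\psi=p^-$, gives
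\[
\int\beta|\nabla p^-|^2dx=\int\beta\,\p_yp^-dx\le0 .
\]
The last inequality follows by integrating by parts on vertical lines, since $\beta$ is positive and nondecreasing there and $p^-=0$ at $y=H$. Hence $p^-=0$, which proves (c).

\subsection{The interface stays sharp}
Assume the hypotheses of (d). Since $f$ is Lipschitz, the flow is bi-Lipschitz. We label trajectories $t\mapsto Y_ta$ by their initial point $a$, and follow them while they remain in $\DD$.

By \eqref{lower}, $\mathcal T(1-\chi)=-\p_y\beta-\nu\le0$ in $\DD$. So $\beta(1-\chi)$ is nonincreasing along a.e.\ trajectory. Apply Lemma \ref{baiocchi} at rational times and in a countable family of balls. It shows that, within each layer, $\chi$ is constant along a.e.\ trajectory until it jumps to $1$, if it ever does.

Let $\tau(a)$ be the time at which the trajectory from $a\in\DD^+$ crosses $\Gp$. If (d) fails, there are $\delta>0$ and a set $A\subset\DD^+$ of positive measure such that, for $a\in A$,
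\[
\chi(Y_ta,t)=0\ \text{ for }t<\tau(a),\qquad \chi(Y_ta,t)=c(a)\in(\delta,1)\ \text{ for }\tau(a)<t<\tau(a)+\delta .
\]
Let $a_0\in A$ be a density point, and let $(x_0,t_0)$ be the corresponding crossing point. For $|t-t_0|<\rho$, the labels of $B_\rho=B_\rho(x_0)$ lie within $C\rho$ of $a_0$. Hence
\[
|\{p(\cdot,t)>0\}\cap B_\rho|\le\kappa(\rho)\rho^d\quad\text{for a.e.\ such }t,\qquad\text{where }\kappa(\rho)\to0\text{ as }\rho\to0 .
\]

Let $I(\rho)$ be the essential supremum of $\rho^{-d-2}\int_{B_\rho}p^2$ over $|t-t_0|<\rho$. It is finite, since $p\le H$. Let $\zeta$ be a standard cutoff between $B_{\rho/2}$ and $B_\rho$. Lemma \ref{vanish} with $\psi=\zeta^2p$, followed by the Faber-Krahn inequality, gives
\[
\rho^{-d}\int|\nabla(\zeta p)|^2\le C\big(I(\rho)+\kappa(\rho)\big),\qquad I(\rho/2)\le C\kappa(\rho)^{2/d}\big(I(\rho)+\kappa(\rho)\big).
\]
So $I(\rho)\to0$ along dyadic radii, and
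\begin{equation}\label{smallgrad}
\int_{t_0-\rho}^{t_0+\rho}\!\int_{B_\rho}|\nabla p|\,dxdt=o(\rho^{d+1}).
\end{equation}

Take nonnegative bump functions $\zeta_1,\zeta_2$ equal to $1$ near the origin, and define $\varphi$ by
\[
\varphi(Y_ta,t)=\zeta_1\Big(\frac{a-a_0}\rho\Big)\,\zeta_2\Big(\frac{t-\tau(a)}\rho\Big).
\]
It is supported within $C\rho$ of $(x_0,t_0)$ and has Lipschitz constant $C/\rho$. By \eqref{smallgrad}, $\langle\nu,\varphi\rangle=o(\rho^d)$. On the other hand, computing in the variables $(a,t)$,
\[
\langle\mathcal T\chi,\varphi\rangle=\frac{\beta^-}{\beta^+}\int_Ac(a)\,\zeta_1\Big(\frac{a-a_0}\rho\Big)da+o(\rho^d)\ge\frac{\rho^d}C .
\]
This contradiction proves (d) for a.e.\ $t$. Continuity in $L^1$ extends it to every $t$. \qed

\section{Proof of Theorem \ref{decay}: Decay to equilibrium}

\subsection{The energy-energy dissipation inequality}
Note that $\mathscr E=E(\bar h,t)+\widetilde E(\bar h,t)=\int\chi y\,dx-\bar h^2/2$. By \eqref{levels},
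\[
\frac d{dt}\mathscr E\le-\lambda\mathscr D,\qquad \mathscr D=\int\chi|\nabla\phi|^2dx=\int|\nabla_{x'}p|^2+\chi\phi_y^2\,dx .
\]
So the decay of $\mathscr E$ follows from the next lemma, in which $\beta$ does not appear.

\begin{lemma}\label{EED}
Let $0\le\chi\le\one_{\{y<H\}}$ have mass $\bar h$, and let $p\in H^1(\DD)$ satisfy $p(1-\chi)=0$. Then
\[
\bar h\,\mathscr E\le(3+13H^2)\,\mathscr D .
\]
\end{lemma}

\begin{proof}
Fix a vertical line on which $p$ is absolutely continuous, and set
\[
m(y)=\int_y^\infty\chi\,dy',\qquad h=m(0),\qquad \delta=\int_0^\infty\chi\phi_y^2\,dy .
\]
Since $\p_y(p-m)=\chi\phi_y$, the Cauchy-Schwarz inequality gives $|p-m|^2\le m\delta$.

Let $y_0$ be the lowest zero of $p$ on the line. Then $m(y_0)\le\min(\delta,H)$, and $\chi=1$ below $y_0$. It follows that $0\le m-(h-y)^+\le m(y_0)$ for all $y$. Hence
\begin{equation}\label{column}
\int_0^\infty\chi y\,dy=\int_0^Hm\,dy\le\frac{h^2}2+H\delta,\qquad |p-(h-y)^+|\le2\sqrt{H\delta}.
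\end{equation}

Now regard $h$ and $\delta$ as functions of $x'$, and let $\Var$ be the variance on $\TT$. The mean of $h$ is $\bar h$, so the first bound gives $\mathscr E\le\frac12\Var h+H\mathscr D$. The second bound and Poincar\'e's inequality on horizontal slices give
\[
\int_0^H\Var\big((h-y)^+\big)\,dy\le2\int|\nabla_{x'}p|^2dx+8H^2\int_\TT\delta\,dx'\le(2+8H^2)\mathscr D .
\]
For $h_1\ge h_2\ge0$,
\[
\int_0^\infty\big((h_1-y)^+-(h_2-y)^+\big)^2dy=\frac{h_1+2h_2}3(h_1-h_2)^2\ge\frac{h_1+h_2}3(h_1-h_2)^2 .
\]
Writing the variance as half a double integral, we conclude that
\[
\int_0^H\Var\big((h-y)^+\big)\,dy\ge\frac13\int_\TT h(x_1')\int_\TT\big(h(x_1')-h(x_2')\big)^2dx_2'\,dx_1'\ge\frac{\bar h}3\Var h .
\]
Thus $\bar h\mathscr E\le(3+12H^2+\bar hH)\mathscr D$, and $\bar h\le H$.
\end{proof}

\subsection{The upper bound on the free boundary}
Define
\[
M(k,t)=\int_{\{y>k\}}\chi\,dx,\qquad G(k,t)=\int_k^\infty E(k',t)\,dk' .
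\]
Then $G_k=-E$ and $G_{kk}=M$, and these functions are continuous in $(k,t)$.

\begin{lemma}\label{ineqG}
There is $C_1=C_1(d,H)$ such that, for every $k\ge0$ and a.e.\ $t$,
\begin{equation}\label{Gineq}
G_t\le\lambda\big(G_k+C_1G_{kk}^{1+1/d}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $v=(\phi-k)^+-(y-k)^+$, which vanishes where $\chi<1$. In this proof, norms are taken over $\{y>k\}$. Expanding the square gives
\[
\int_{\{y>k\}}\chi|\nabla(\phi-k)^+|^2dx=M-2\int_\TT v(x',k)\,dx'+\|\nabla v\|_{L^2}^2 .
\]
Since $v=0$ for $y>H$, the H\"older and Sobolev inequalities give
\[
\|v\|_{L^2}^2\le M^{1/d}\|v^2\|_{L^{d/(d-1)}}\le CM^{1/d}\|v\|_{L^2}\|\nabla v\|_{L^2}.
\]
Therefore $\int_\TT v(x',k)^2dx'\le2\|v\|_{L^2}\|\nabla v\|_{L^2}\le CM^{1/d}\|\nabla v\|^2_{L^2}$.

For a.e.\ $(k,t)$, the trace $v(\cdot,k)=p^+(\cdot,k)$ vanishes outside a set of measure at most $\int_\TT\chi(x',k,t)\,dx'=|M_k|$. Hence
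\[
2\int_\TT v(x',k)\,dx'\le\|\nabla v\|_{L^2}^2+CM^{1/d}|M_k| .
\]
By \eqref{levels}, $E_t\le-\lambda(M-CM^{1/d}|M_k|)$. Integrating over $(k,\infty)$ gives \eqref{Gineq}.
\end{proof}

Fix $t_0\ge0$. On the rectangle $\bar h\le k\le H$, $t_0\le t\le t_0+2(H-\bar h)/\lambda$, consider
\[
\overline G=A\Big(\big(H+r_1-\tfrac\lambda2(t-t_0)-k\big)^+\Big)^{d+2},\qquad Ar_1^{d+2}=H\mathscr E(t_0).
\]
The functions $\overline G_t-\lambda\overline G_k$ and $\overline G_{kk}^{\,1+1/d}$ are positive multiples of the same power of the bracket, with coefficients proportional to $\lambda A$ and $A^{1+1/d}$. So $\overline G$ is a supersolution of \eqref{Gineq} if $A=A(d,H)$ is small.

On the rectangle, $G\le H\mathscr E(t_0)$. Thus $G\le\overline G$ for $t=t_0$ and for $k=\bar h$, while $G=0$ for $k=H$. Suppose that $G-\overline G-\iota(t-t_0)$ has a positive maximum for some $\iota>0$. At the maximum point, $G_k=\overline G_k$ and $0\le G_{kk}\le\overline G_{kk}$. The right side of \eqref{Gineq} is continuous, so the backward difference quotients of $G$ in $t$ have upper limit at most $\overline G_t$. By maximality, their lower limit is at least $\overline G_t+\iota$. This is a contradiction.

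Hence $G\le\overline G$. By Lemma \ref{entropy},
\begin{equation}\label{above}
\chi=0\ \text{ on }\{y>\bar h+r_1\}\qquad\text{for }t\ge t_0+2H/\lambda .
\end{equation}

\subsection{The lower bound on the free boundary}
For $0\le k\le\bar h$, let $N=\widetilde E_k=\int_{\{y<k\}}(1-\chi)\,dx$ and $v=(k-\phi)^+$. Then $v=0$ for $y>H$, and $v=(k-y)^+$ where $\chi<1$. Therefore
\[
\int\chi|\nabla v|^2dx=\|\nabla v\|_{L^2}^2-N .
\]
The H\"older and Sobolev inequalities give
\[
\widetilde E^2=\Big(\int_{\{y<k\}}(1-\chi)v\,dx\Big)^2\le N^{1+1/d}\|v\|^2_{L^{2d/(d-1)}}\le C_2N^{1+1/d}\|\nabla v\|^2_{L^2},
\]
with $C_2=C_2(d,H)$. Wherever $\widetilde E>0$ we have $N>0$, and \eqref{levels} yields
\begin{equation}\label{Eineq}
\widetilde E_t\le\lambda\Big(\widetilde E_k-\frac{\widetilde E^2}{C_2\widetilde E_k^{1+1/d}}\Big).
\end{equation}

On the rectangle $0\le k\le\bar h$, $t_0\le t\le t_0+\bar h/\lambda$, consider
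\[
\overline E=A'\Big(\big(k+r_2-\lambda(t-t_0)\big)^+\Big)^{2d+1},\qquad A'r_2^{2d+1}=\mathscr E(t_0).
\]
We have $\overline E_t=-\lambda\overline E_k$. If $A'=A'(d,H)$ is small, we also have $\overline E^2\ge2C_2\overline E_k^{\,2+1/d}$. Moreover $\widetilde E\le\mathscr E(t_0)\le\overline E$ for $t=t_0$ and for $k=\bar h$, while $\widetilde E=0$ for $k=0$.

At a positive maximum of $\widetilde E-\overline E-\iota(t-t_0)$ we would have $\widetilde E>\overline E$ and $\widetilde E_k=\overline E_k>0$. The right side of \eqref{Eineq} would be continuous there and at most $-\lambda\overline E_k=\overline E_t$. This is a contradiction, as before. Hence $\widetilde E\le\overline E$, and
\begin{equation}\label{below}
\chi=1\ \text{ on }\{y<\bar h-r_2\}\qquad\text{for }t\ge t_0+H/\lambda .
\end{equation}

For $t\ge2H/\lambda$, take $t_0=t-2H/\lambda$. Since $\mathscr E(0)\le H^2/2$ and $\gamma H/\lambda\le1/13$, we have $r_1+r_2\le C(d,H)e^{-\gamma t/(2d+1)}$. So \eqref{above} and \eqref{below} give \eqref{confine}. For $t<2H/\lambda$, \eqref{confine} holds trivially if $C(d,H)\ge2H$.

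\subsection{Eventual analyticity}
Suppose that $\beta=\beta_0$ on $\{|y-\bar h|<\rho\}$, where $\rho<\min(\bar h,1)$. Once $r(t)<\rho/4$, we can restart the solution and apply Theorem \ref{wp}(c), with $k=\bar h-\rho/4$ and with $H$ replaced by $\bar h+\rho/4$. So the solution is admissible from then on.

For large $t$, apply Lemma \ref{baiocchi} with $\beta_0\tau=\rho/2$, in the balls of radius $\rho/4$ centred on $\{y=\bar h\}$. There $\chi^\tau=0$. By \eqref{confine} and Lemma \ref{flat}, $\chi(\cdot,t)=\one_{\{y<h(x',t)\}}$, where $h(\cdot,t)$ is analytic and
\[
\|h(\cdot,t)-\bar h\|_{C^j}\le C_jr(t)^{1/2}\qquad\text{for every }j .
\]
These bounds and the weak continuity of $\chi$ make $h$ continuous in time with values in each $C^j$.

For a.e.\ $t$ the pressure has zero trace on the graph. By Lemma \ref{vanish}, it solves (\ref{muskat}a) and (\ref{muskat}c) below the graph. So it has a representative that is smooth near the graph and continuous in time. Testing \eqref{weak} with functions of $(x',t)$ gives $h_t=u\cdot(-\nabla_{x'}h,1)$ on the graph, which is (\ref{muskat}b). \qed

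\end{document}
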